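\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\l}{\lambda}
\newcommand{\g}{{\rm g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prtl}{\partial}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Strichartz estimates]{A short proof of Strichartz estimates for the wave equation on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{S:intro}

Throughout this paper $(M,\g)$ is a smooth compact Riemannian manifold with boundary, of dimension $n\ge 2$, and $\Delta$ is its Laplace-Beltrami operator with either Dirichlet or Neumann conditions. We consider the Cauchy problem
\begin{equation}\label{E:cauchy}
\prtl_t^2u-\Delta u=0\,,\qquad u(0,\cdot)=f_0\,,\qquad \prtl_tu(0,\cdot)=f_1\,,
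\end{equation}
and the Strichartz estimates, which bound the $L^p_tL^q_x$ norm of $u$ by Sobolev norms of the data. As in \cite{SS07}, the space $H^\gamma(M)$ is the one determined by the boundary condition, with norm $\|(1-\Delta)^{\gamma/2}f\|_{L^2(M)}$.

On $\R^n$ such estimates go back to Strichartz \cite{Str}. Apart from certain endpoints they hold whenever $\frac2p+\frac{n-1}q\le\frac{n-1}2$, with $\gamma$ dictated by scaling; see Keel and Tao \cite{KT}. Kapitanski \cite{Kap} and Mockenhaupt-Seeger-Sogge \cite{MSS} treated smooth metrics without boundary by means of the Lax parametrix. Smith \cite{Sm} and Tataru \cite{Tat} treated $C^{1,1}$ metrics by means of wave packets.

For an arbitrary smooth boundary, Burq-Lebeau-Planchon \cite{BLP} derived a family of estimates from the spectral cluster bounds of Smith and Sogge \cite{SS07}. The range was then enlarged by Blair, Smith and Sogge \cite{BSS}, whose theorem is the following.

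\begin{theorem}\label{T:main}
Let $2<p\le\infty$ and $2\le q<\infty$, and assume that
\begin{equation}\label{E:range}
\frac1p+\frac nq=\frac n2-\gamma\,,\qquad\qquad
\begin{cases}
\frac3p+\frac{n-1}q\le\frac{n-1}2\,,& n\le4\,,\\[2pt]
\frac1p+\frac1q\le\frac12\,,& n\ge4\,.
\end{cases}
\end{equation}
For each $T>0$ there is a constant $C$ so that, under either boundary condition, the solution of \eqref{E:cauchy} satisfies
\begin{equation}\label{E:main}
\|u\|_{L^p([-T,T];L^q(M))}\le C\bigl(\,\|f_0\|_{H^\gamma(M)}+\|f_1\|_{H^{\gamma-1}(M)}\bigr)\,.
\end{equation}
\end{theorem}

Some restriction on the Euclidean range is necessary, by the examples of Ivanovici \cite{Iv}. More is known when the curvature of the boundary has a sign. We refer to \cite{SS95} and \cite{Bl} for strictly concave boundaries, and to \cite{ILLP} and \cite{IS} for strictly convex ones.

The purpose of this paper is to prove Theorem \ref{T:main}, including the cases of equality in \eqref{E:range}, using no parametrix other than that of Lax for a smooth operator on $\R^n$.

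The proof in \cite{BSS} rests on \S\S2--7 of \cite{SS07}. Reflection across the boundary produces a wave equation with Lipschitz coefficients. The part of the solution that travels at angle $\theta$ to the boundary is estimated on time intervals of length $\theta$, and a gain from the angular localization pays for the number of intervals. We keep this outline, which is due to those authors. To carry it out they factor the equation, truncate the resulting symbol at a scale depending on $\theta$, and conjugate by a wave packet transform. They then need estimates on the Hamiltonian flow, weighted energy estimates for the errors, the $V^p$ spaces, and a separate treatment of the smallest angle. None of these steps is needed below.

Our main observation is that one can pair the solution of the rough equation with a solution of a \emph{smooth} equation which agrees with it on one side of the boundary, and apply Green's formula with a cutoff to that side. The cutoff produces a flux term. If it is chosen properly, then the flux is a semidefinite Hermitian form on functions whose normal frequency has a fixed sign. The Cauchy-Schwarz inequality thus reduces matters to the flux of each solution separately, and these are controlled by the same Green's formula. A second simplification concerns the borderline exponents. There \cite{SS07} and \cite{BSS} use square summability of the energies along every nested sequence of time intervals. We need only orthogonality at each fixed time.

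The use of a flux with a favorable sign goes back to Morawetz \cite{Mor}. Transferring Strichartz estimates from a model operator through a cutoff, with the commutator controlled by local energy bounds, is an idea found in \cite{SS00} and \cite{ST}. Frequency dependent local energy bounds near a concave boundary are used by Blair \cite{Bl}. Lemma \ref{L:sum} is a form of a familiar argument from martingale theory (see \cite{Gar}), and takes the place of the branching argument in \cite{SS07}.

Besides the Lax parametrix, which is recalled in \S\ref{S:disp}, we use only classical results: stationary phase, interpolation, Sobolev embedding, the $L^q$ elliptic estimate on $M$, and the one-dimensional Littlewood-Paley and Hardy-Littlewood-Sobolev inequalities.

\subsection*{Notation}
We write $X\lesssim Y$ for $X\le CY$, with $C$ independent of the functions involved and of the parameters $\l$, $\mu$, $\theta$. Points of $\R^n$ are $x=(x',y)$ with $y\in\R$, and the dual variables are $\xi=(\xi',\eta)$. We set $D=-i\prtl$, and $\nabla$ is the gradient in $x$. Fourier transforms are not taken in $t$. The norm of $L^q$ in the space variables is $\|\cdot\|_q$, and $L^pL^q(I)$ stands for $L^p(I;L^q)$.

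\section{Reduction to frequency localized estimates}\label{S:reduce}

Let $\delta=\frac12-\frac1q$, so that $\gamma=n\delta-\frac1p$. If $p=\infty$, then \eqref{E:main} follows from the embedding $H^{n\delta}(M)\subset L^q(M)$. The remaining pairs in Theorem \ref{T:main} are those for which
\begin{equation}\label{E:adm}
0<\tfrac1p\le\min\bigl(1,\tfrac{n-1}3\bigr)\,\delta\,,\qquad\delta<\tfrac12\,.
\end{equation}
We call these pairs admissible. They satisfy $2<p,q<\infty$ and $\gamma>0$.

Let $\g^{jk}(x)$, $1\le j,k\le n-1$, be a smooth, real, symmetric, positive definite matrix on $\R^n$, equal to the identity outside a compact set. Define
$$
L=\prtl_y^2+\sum_{j,k}\prtl_j\,\g^{jk}(x',|y|)\,\prtl_k\,,\qquad P=\prtl_t^2-L\,.
$$
We will deduce Theorem \ref{T:main} from the following.

\begin{theorem}\label{T:dyadic}
There is $T_0>0$, depending only on $\g^{jk}$, with the following property. Let $(p,q)$ be admissible, $0<c<1$, and $\l\ge2/c$. If $w\in C^2([0,T_0];L^2(\R^n))$ and $\widehat w$ is supported in $c\l\le|\xi|\le\l$, then
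$$
\|w\|_{L^pL^q}\lesssim\l^{\gamma-1}\bigl(\,\|\nabla_{t,x}w\|_{L^\infty L^2}+\|Pw\|_{L^\infty L^2}\bigr)\,,
$$
where the norms are taken over $[0,T_0]$ and the constant may depend on $c$.
\end{theorem}

We record two facts about commutators. Suppose that $\sigma(D)$ is convolution with a finite measure, and let $|\sigma(D)|_1$ be the integral of $|x|$ against the total variation of that measure. If $a$ is Lipschitz, then Young's inequality gives
\begin{equation}\label{E:comm1}
\|[a,\sigma(D)]h\|_2\le\|\nabla a\|_\infty\,|\sigma(D)|_1\,\|h\|_2\,.
\end{equation}
Since $[\prtl_ja\prtl_k,\sigma(D)]=(\prtl_ja)\sigma(D)\prtl_k+[a,\prtl_j\sigma(D)]\prtl_k$, it follows that
\begin{equation}\label{E:comm2}
\|[\prtl_ja\prtl_k,\sigma(D)]h\|_2\le\|\nabla a\|_\infty\bigl(\,\|\sigma\|_\infty+|\prtl_j\sigma(D)|_1\bigr)\|\nabla h\|_2\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
Cover $M$ by finitely many coordinate patches in which the metric has the form $dy^2+\sum\g_{jk}(x)\,dx_j\,dx_k$. At the boundary we use geodesic normal coordinates, with $M$ given by $y\ge0$. In the interior we use normal coordinates about a small hypersurface, translated so that the patch lies in $y>0$. Take a subordinate partition of unity whose elements $\rho$ satisfy $\prtl_y\rho=0$ near $\prtl M$. For each $\rho$, extend the inverse matrix $\g^{jk}$ from a neighborhood of the support of $\rho$ to a matrix on $\R^n$ as above. Let $T_0$ be the least of the resulting times in Theorem \ref{T:dyadic}.

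If $h$ is a finite sum of eigenfunctions, let $Rh$ be the extension of $\rho h$ to $\R^n$ which is odd in $y$ for Dirichlet conditions, and even in $y$ for Neumann conditions. Then $Rh$ is $C^1$ and piecewise smooth, so $LRh$ has no singular part on $y=0$. The operators $L$ and $\Delta$ have the same principal part on the support of $\rho$, and therefore
\begin{equation}\label{E:reflect}
\|\nabla Rh\|_s+\|LRh-R\Delta h\|_s\lesssim\|h\|_{W^{1,s}(M)}\,,\qquad 1\le s\le\infty\,.
\end{equation}

For $\l=1,2,4,\ldots$, let $E_\l$ be the span of the eigenfunctions of $\sqrt{-\Delta}$ with eigenvalue in $[\l,2\l)$. Let $A_\l$ be the norm of the map $f\mapsto e^{it\sqrt{-\Delta}}f$ from $E_\l\subset L^2(M)$ to $L^pL^q([0,T_0])$. It is finite, since $E_\l$ has finite dimension. We claim that
\begin{equation}\label{E:Alambda}
A_\l\lesssim\l^\gamma\,.
\end{equation}

Fix $f\in E_\l$ with $\|f\|_2=1$, and put $u=e^{it\sqrt{-\Delta}}f$. The elliptic estimate $\|h\|_{W^{2,q}}\lesssim\|\Delta h\|_q+\|h\|_q$ of \cite{ADN}, valid for $h$ satisfying the boundary condition, gives by interpolation $\|h\|_{W^{1,q}}\lesssim\l\|h\|_q+\l^{-1}\|\Delta h\|_q$. Since $\Delta^{\pm1}$ preserves $E_\l$ and has norm $O(\l^{\pm2})$ there,
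\begin{equation}\label{E:W1q}
\|u\|_{L^pW^{1,q}}\lesssim\l A_\l\,,\qquad\|\Delta^{-1}u\|_{L^pW^{1,q}}\lesssim\l^{-1}A_\l\,.
\end{equation}
Let $S_\nu=\phi(D/\nu)$, where $\phi\in C_c^\infty(\{|\xi|<1\})$ equals $1$ for $|\xi|\le\frac12$. For a large constant $K$, and $\l\ge4K$, write
$$
Ru=(1-S_{K\l})Ru+S_{\l/K}Ru+w\,,\qquad w=(S_{K\l}-S_{\l/K})Ru\,.
$$
The first term has $L^q$ norm $\lesssim(K\l)^{-1}\|\nabla Ru\|_q$. For the second, we apply \eqref{E:reflect} to $h=\Delta^{-1}u$ and use that $L$ is in divergence form, which gives
$$
\|S_{\l/K}Ru\|_q\lesssim\|S_{\l/K}LRh\|_q+\|h\|_{W^{1,q}}\lesssim(\l/K)\,\|h\|_{W^{1,q}}\,.
$$
By \eqref{E:W1q}, both terms have $L^pL^q$ norm $\lesssim A_\l/K$, with a constant independent of $K$.

Next, \eqref{E:reflect} with $s=2$ shows that $\nabla_{t,x}Ru$ and $PRu$ are $O(\l)$ in $L^\infty L^2$. By \eqref{E:comm2}, so are $\nabla_{t,x}w$ and $Pw$. Theorem \ref{T:dyadic}, at frequency $K\l$ and with $c=1/(2K^2)$, yields $\|w\|_{L^pL^q}\le C_K\l^\gamma$. Summing over $\rho$ and taking the supremum over $f$, we obtain
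$$
A_\l\le C_K'\,\l^\gamma+CK^{-1}A_\l\,.
$$
Taking $K\ge2C$ proves \eqref{E:Alambda}, since only finitely many $\l$ are less than $4K$. By complex conjugation the same bound holds for $e^{-it\sqrt{-\Delta}}$.

It remains to sum over $\l$. By density we may take $f_0,f_1$ to be finite sums of eigenfunctions. The eigenvalues less than $1$ contribute a finite dimensional space of smooth solutions, and may be discarded. Write $u=\sum u_\l$, where $u_\l$ has data $f_{0,\l},f_{1,\l}\in E_\l$, and set $d_\l=\l^\gamma\|f_{0,\l}\|_2+\l^{\gamma-1}\|f_{1,\l}\|_2$. For small $\eps>0$, multiplying $(\frac1p,\delta)$ by $1\pm\eps$ gives admissible pairs $(p_\pm,q_\pm)$, with $\gamma_\pm=(1\pm\eps)\gamma$. By H\"older's inequality, and \eqref{E:Alambda} for these two pairs,
\begin{align*}
\|u\|_{L^pL^q}^2=\|u^2\|_{L^{p/2}L^{q/2}}&\le2\sum_{\l\le\nu}\|u_\l\|_{L^{p_+}L^{q_+}}\|u_\nu\|_{L^{p_-}L^{q_-}}\\
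&\lesssim\sum_{\l\le\nu}(\l/\nu)^{\eps\gamma}\,d_\l\,d_\nu\lesssim\sum_\l d_\l^2\,.
\end{align*}
This is \eqref{E:main} on $[0,T_0]$. The $H^\gamma\times H^{\gamma-1}$ norm of $(u,\prtl_tu)$ stays bounded on bounded time intervals, so the estimate on $[-T,T]$ follows by translation in time.
\end{proof}

\section{The angular decomposition}\label{S:angle}

We now decompose dyadically in the normal frequency $\eta$. Each piece will be controlled by the next theorem, which is proved in \S\ref{S:flux}.

\begin{theorem}\label{T:slab}
Let $T_0$, $p$, $q$, $c$, $\l$ be as in Theorem \ref{T:dyadic}. Let $0<\theta\le1$ and $\mu=\theta\l$, and let $I$ be an interval of length $T_0\theta$. Suppose that $u\in C^2(I;L^2(\R^n))$ and that, for one choice of sign, $\widehat u$ is supported in
$$
\{\xi:\ c\l\le|\xi|\le\l\,,\ \ \tfrac12\mu\le\pm\eta\le2\mu\}\,.
$$
Then
\begin{equation}\label{E:slab}
\|u\|_{L^pL^q(I)}\lesssim\l^{\gamma-1}\theta^{\frac1p}\bigl(\,\|\nabla_{t,x}u\|_{L^\infty L^2(I)}+\|Pu\|_{L^1L^2(I)}\bigr)\,.
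\end{equation}
\end{theorem}

The factor $\theta^{1/p}$ exactly compensates for the $\theta^{-1}$ intervals needed to cover $[0,T_0]$. To add over $\theta$ without a logarithmic loss we use two lemmas. Fix $\beta\in C_c^\infty((\frac12,2))$ with $\sum_{m\in\mathbb Z}\beta(2^m\eta)=1$ for $\eta>0$, and set
$$
\omega(\eta)=\min\bigl(|\eta|,|\eta|^{-1}\bigr)^{\frac14}\,.
$$

\begin{lemma}\label{L:comm}
If $a(x)=\g^{jk}(x',|y|)$, then for all $\mu>0$
$$
\|[a,\beta(\pm D_y/\mu)]h\|_2\lesssim\mu^{-1}\|\omega(D_y/\mu)h\|_2\,.
$$
\end{lemma}

\begin{proof}
We fix $x'$ and work in the variable $y$. After subtracting a constant, $a$ has compact support and $\prtl_y^2a$ is a measure of bounded mass. Hence $|\widehat a(\zeta)|\lesssim\zeta^{-2}$, uniformly in $x'$.

Write $h=h_1+h_2$, where $\widehat h_1$ is the restriction of $\widehat h$ to $\frac14\mu\le|\zeta|\le4\mu$. The bound for $h_1$ follows from \eqref{E:comm1}. On $h_2$ the commutator equals $-\beta(\pm D_y/\mu)(ah_2)$. If $\frac12\mu\le|\eta|\le2\mu$ and $\zeta$ is in the support of $\widehat h_2$, then $|\eta-\zeta|\gtrsim\mu+|\zeta|$. Consequently,
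$$
\|\beta(\pm D_y/\mu)(ah_2)\|_{L^2_y}\lesssim\mu^{\frac12}\int\frac{|\widehat h(\zeta)|}{(\mu+|\zeta|)^2}\,d\zeta\lesssim\mu^{-1}\|\omega(D_y/\mu)h\|_{L^2_y}\,.
$$
The last step is the Cauchy-Schwarz inequality, using that $(1+|\zeta|)^{-4}\omega(\zeta)^{-2}$ is integrable. Now square and integrate in $x'$.
\end{proof}

For $m\ge0$, let $\mathcal D_m$ be the partition of $[0,T_0]$ into $2^m$ equal intervals.

\begin{lemma}\label{L:sum}
Let $1<r<\infty$. Suppose that $Y_m$ and $e_m$ are nonnegative functions on $[0,T_0]$ such that $\sum_me_m\le1$ and
$$
\|Y_m\|_{L^r(I)}\le|I|^{\frac1r-1}\int_Ie_m\,dt\,,\qquad I\in\mathcal D_m\,.
$$
Then $\|\sum_mY_m\|_{L^r([0,T_0])}\le r\,T_0^{1/r}$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that only finitely many $Y_m$ are nonzero. Let $Z_m=\sum_{i\ge m}Y_i$, and let $X<\infty$ be the maximum of $|I|^{-1/r}\|Z_m\|_{L^r(I)}$ over all $m$ and all $I\in\mathcal D_m$. We have $Z_m^r-Z_{m+1}^r\le rY_mZ_m^{r-1}$. For $J\in\mathcal D_l$, we sum this over $m\ge l$ and apply H\"older's inequality on each $I\in\mathcal D_m$ to get
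$$
\int_JZ_l^r\le r\sum_{m\ge l}\ \sum_{\substack{I\in\mathcal D_m\\ I\subset J}}\int_IY_mZ_m^{r-1}\le rX^{r-1}\sum_{m\ge l}\int_Je_m\le rX^{r-1}|J|\,.
$$
Thus $X^r\le rX^{r-1}$, and so $X\le r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dyadic}]
Assume that $\|\nabla_{t,x}w\|_{L^\infty L^2}+\|Pw\|_{L^\infty L^2}\le1$. For $m\ge0$ put $\theta_m=2^{-m}$ and $\mu_m=\theta_m\l$, and define
$$
w_m^\pm=\beta(\pm D_y/\mu_m)w\,,\qquad e_m(t)=\theta_m^2+\|\omega(D_y/\mu_m)\nabla_{t,x}w(t)\|_2^2\,.
$$
The sum $\sum_m\omega(\eta/\mu_m)^2$ is bounded, and hence $\sum_me_m(t)\lesssim1$.

Abbreviate $\beta_m=\beta(\pm D_y/\mu_m)$, and evaluate $\g^{jk}$ at $(x',|y|)$. Then
$$
Pw_m^\pm=\beta_mPw-\sum_{j,k}[\prtl_j\g^{jk},\beta_m]\prtl_kw-\sum_{j,k}[\g^{jk},\beta_m]\prtl_j\prtl_kw\,,
$$
where $\prtl_j\g^{jk}$ denotes the bounded function. The first two terms are $O(1)$ in $L^2$. By Lemma \ref{L:comm} and the frequency support of $w$, the third is $O(\l\mu_m^{-1}e_m^{1/2})$. Therefore
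$$
\|\nabla_{t,x}w_m^\pm(t)\|_2+\theta_m\|Pw_m^\pm(t)\|_2\lesssim e_m(t)^{\frac12}\,.
$$
Let $I\in\mathcal D_m$. We apply the energy inequality for $P$ starting from a time in $I$, and average over that time, to obtain
$$
\|\nabla_{t,x}w_m^\pm\|_{L^\infty L^2(I)}+\|Pw_m^\pm\|_{L^1L^2(I)}\lesssim\frac1{|I|}\int_Ie_m^{\frac12}\,dt\le\Bigl(\frac1{|I|}\int_Ie_m\,dt\Bigr)^{\frac12}.
$$
By Theorem \ref{T:slab}, the functions $Y_m(t)=\l^{2-2\gamma}\sum_\pm\|w_m^\pm(t)\|_q^2$ thus satisfy the hypotheses of Lemma \ref{L:sum} with $r=p/2$, up to constant factors.

Finally, the Littlewood-Paley inequality in the variable $y$ (see \cite[Ch.~IV]{St70}) and Minkowski's inequality give, for $2\le q<\infty$,
$$
\|w(t)\|_q^2\lesssim\Bigl\|\Bigl(\sum_{m,\pm}|w_m^\pm(t)|^2\Bigr)^{\frac12}\Bigr\|_q^2\le\l^{2\gamma-2}\sum_mY_m(t)\,.
$$
Taking the $L^{p/2}$ norm in $t$ yields $\|w\|_{L^pL^q}^2\lesssim\l^{2\gamma-2}$.
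\end{proof}

\section{The flux argument}\label{S:flux}

In this section we prove Theorem \ref{T:slab} by comparing $P$ with the smooth operator
$$
\Box=\prtl_t^2-L_0\,,\qquad L_0=\prtl_y^2+\sum_{j,k}\prtl_j\,\g^{jk}(x',y)\,\prtl_k\,,
$$
which agrees with $P$ on $y>0$. Let $W(t)=\sin(t\sqrt{-L_0})/\sqrt{-L_0}$.

Take a real radial function $\psi\in C_c^\infty(\{\frac c2<|\xi|<2\})$ equal to $1$ for $c\le|\xi|\le1$, and a real function $b\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$. With the sign as in Theorem \ref{T:slab}, set
$$
Q=\psi(D/\l)\,b(\pm D_y/\mu)\,,\qquad B=\l^\gamma\theta^{\frac1p}\,.
$$
Then $Q$ is self-adjoint and uniformly bounded on every $L^s$, and $Qu=u$. The one dispersive estimate that we need concerns the smooth operator alone. It is proved in \S\ref{S:disp}, where $T_0$ is chosen.

\begin{lemma}\label{L:disp}
If $(p,q)$ is admissible, $0<|t|\le T_0$, and $\ell=0,1$, then
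$$
\|\prtl_t^\ell W(t)Qh\|_q\lesssim\l^{\ell-1}B^2\,|t|^{-\frac2p}\,\|h\|_{q'}\,.
$$
\end{lemma}

All space-time norms below are taken over $I=[t_0,t_1]$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(I\times\R^n)$. We also write
$$
N(v)=\l\|v\|_{L^\infty L^2}+\|\prtl_tv\|_{L^\infty L^2}\,.
$$

\subsection*{The cutoff}
Fix a real, even Schwartz function $\alpha_0$ on $\R$ with $\int\alpha_0^2=1$ and with $\widehat\alpha_0$ supported in $[-\frac14,\frac14]$. Define
$$
\alpha(y)=\mu^{\frac12}\alpha_0(\mu y)\,,\qquad\chi(y)=\int_{-\infty}^y\alpha(s)^2\,ds\,.
$$
Then $0\le\chi\le1$ and $\chi(y)+\chi(-y)=1$, and $|y|\chi(y)\lesssim\mu^{-1}$ for $y<0$. The flux form is
$$
\Phi(u,v)=\langle D_y(\alpha u),\alpha v\rangle\,.
$$
If $\widehat v$ is supported in $\pm\eta\ge\frac14\mu$, then $\widehat{\alpha v}$ is supported in $\pm\eta\ge0$. Hence $\pm\Phi$ is positive semidefinite on such functions, and for any two of them
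\begin{equation}\label{E:CS}
|\Phi(u,v)|^2\le|\Phi(u,u)|\,|\Phi(v,v)|\,.
\end{equation}

Let $u,v\in C^2(I;L^2)$ have bounded frequency support. Integration by parts gives
\begin{equation}\label{E:green}
\langle\chi u,\Box v\rangle-\langle\chi\Box u,v\rangle=\Bigl[\int\chi\,\bigl(u\,\prtl_t\bar v-\bar v\,\prtl_tu\bigr)\,dx\Bigr]_{t_0}^{t_1}-2i\,\Phi(u,v)\,.
\end{equation}
Indeed, the derivatives in $x'$ contribute nothing, since $\chi$ depends only on $y$. The derivatives in $y$ contribute the integral of
$$
\chi'\,(u\,\prtl_y\bar v-\bar v\,\prtl_yu)=\alpha u\,\prtl_y(\alpha\bar v)-\alpha\bar v\,\prtl_y(\alpha u)\,,
$$
which equals $-2i\,\Phi(u,v)$. Note that the bracketed term in \eqref{E:green} is $O(\l^{-1}N(u)N(v))$.

\subsection*{The solution}
Let $u$ be as in Theorem \ref{T:slab}, normalized so that the sum of the norms on the right of \eqref{E:slab} is at most $1$. The coefficients of $\Box-P$ vanish for $y>0$ and are $O(|y|)$ for $y<0$. Therefore
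$$
\|\chi(\Box-P)u(t)\|_2\lesssim\mu^{-1}\bigl(\|\nabla^2u(t)\|_2+\|\nabla u(t)\|_2\bigr)\lesssim\l/\mu=\theta^{-1}\,.
$$
Since $|I|=T_0\theta$, we conclude that
\begin{equation}\label{E:ubound}
N(u)+\|\chi\Box u\|_{L^1L^2}\lesssim1\,.
\end{equation}

\subsection*{The test function}
Let $F\in C_c^\infty(I\times\R^n)$ with $\|F\|_{L^{p'}L^{q'}}\le1$, and let
$$
z(t)=\int_{t_0}^tW(t-s)\,QF(s)\,ds\,,
$$
so that $\Box z=QF$ with zero data at $t_0$. Since $2<p<\infty$, convolution with $|t|^{-2/p}$ maps $L^{p'}(\R)$ to $L^p(\R)$, by the Hardy-Littlewood-Sobolev inequality. Lemma \ref{L:disp} thus gives
$$
\l\|z\|_{L^pL^q}+\|\prtl_tz\|_{L^pL^q}\lesssim B^2\,.
$$
The energy identity for $\Box$ then yields
$$
\|\nabla_{t,x}z\|_{L^\infty L^2}^2\lesssim\|QF\|_{L^{p'}L^{q'}}\|\prtl_tz\|_{L^pL^q}\lesssim B^2\,.
$$
Now set $v=Qz$. Then $\widehat v$ is supported in $\pm\eta\ge\frac14\mu$, and
$$
\Box v=Q^2F+G\,,\qquad G=[\Box,Q]z\,.
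$$
The kernel of $\prtl_jQ$ is the convolution of two measures. One has mass $O(\l)$ and first moment $O(1)$, and the other has mass $O(1)$ and first moment $O(\mu^{-1})$. Hence $|\prtl_jQ|_1\lesssim\theta^{-1}$, and \eqref{E:comm2} gives $\|G\|_{L^\infty L^2}\lesssim\theta^{-1}B$. Altogether,
\begin{equation}\label{E:vbound}
N(v)+\|G\|_{L^1L^2}\lesssim B\,,\qquad\|v\|_{L^pL^q}\lesssim\l^{-1}B^2\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:slab}]
We use \eqref{E:green} three times. Applied to the pair $(u,u)$, together with \eqref{E:ubound}, it gives
$$
|\Phi(u,u)|\lesssim\l^{-1}N(u)\bigl(N(u)+\|\chi\Box u\|_{L^1L^2}\bigr)\lesssim\l^{-1}\,.
$$
Applied to the pair $(v,v)$, together with \eqref{E:vbound}, it gives
$$
|\Phi(v,v)|\lesssim\l^{-1}N(v)\bigl(N(v)+\|G\|_{L^1L^2}\bigr)+\|v\|_{L^pL^q}\|Q^2F\|_{L^{p'}L^{q'}}\lesssim\l^{-1}B^2\,.
$$
By \eqref{E:CS} we then have $|\Phi(u,v)|\lesssim\l^{-1}B$. Applied to the pair $(u,v)$, the identity now gives
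$$
|\langle\chi u,Q^2F\rangle|\lesssim|\langle\chi u,G\rangle|+|\langle\chi\Box u,v\rangle|+\l^{-1}N(u)N(v)+|\Phi(u,v)|\lesssim\l^{-1}B\,.
$$
Taking the supremum over $F$, we obtain
$$
\|Q^2(\chi u)\|_{L^pL^q}\lesssim\l^{-1}B\,.
$$

The operator $P$ is invariant under $y\mapsto-y$, so $u(t,x',-y)$ satisfies the same hypotheses as $u$, with the opposite sign. We apply the last bound to this function and reflect back. Since $\chi(-y)=1-\chi(y)$, the result is $\|Q^2((1-\chi)u)\|_{L^pL^q}\lesssim\l^{-1}B$. Adding the two bounds proves \eqref{E:slab}, because $Q^2u=u$.
\end{proof}

\section{Dispersive estimates for the smooth operator}\label{S:disp}

It remains to prove Lemma \ref{L:disp}. The argument is the smooth case of the kernel estimate in \cite[\S2]{BSS}, and here it requires only stationary phase.

Let $|\xi|_x^2=\eta^2+\sum\g^{jk}(x)\xi_j\xi_k$. The Lax construction (\cite{Lax}; see also \cite[Ch.~VIII]{Tay}) provides $T_0>0$ such that, for $|t|\le T_0$ and Schwartz functions $h$ with $\widehat h$ supported in $|\xi|\ge1$,
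\begin{equation}\label{E:lax}
W(t)h(x)=\int\Bigl(\,\sum_\pm e^{i\varphi_\pm(t,x,\xi)}a_\pm(t,x,\xi)+a_0(t,x,\xi)\Bigr)\,\widehat h(\xi)\,d\xi\,.
\end{equation}
The phases are real, smooth for $\xi\ne0$, and homogeneous of degree one. They solve $\prtl_t\varphi_\pm=\pm|\nabla\varphi_\pm|_x$ with $\varphi_\pm|_{t=0}=x\cdot\xi$. The amplitudes $a_\pm$ and $\prtl_ta_\pm$ are symbols of order $-1$, and $a_0$ and $\prtl_ta_0$ are $O(|\xi|^{-N})$ for every $N$. These bounds are uniform in $(t,x)$, since the coefficients are constant outside a compact set.

Write $\varphi_\pm=x\cdot\xi+t\Psi_\pm(t,x,\xi)$. Then $\Psi_\pm$ is smooth, equals $\pm|\xi|_x$ at $t=0$, and equals $\pm|\xi|$ for large $x$. The Hessian of $|\xi|_x$ in $\xi$ is positive semidefinite with a one-dimensional kernel. It therefore has rank $n-1$, and the Hessian in $\xi'$ alone has rank at least $n-2$. By compactness and homogeneity we may decrease $T_0$, depending only on $\g^{jk}$, so that these lower bounds on the ranks hold for $\Psi_\pm$ whenever $|t|\le T_0$ and $\xi\ne0$.

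We use stationary phase in the following form (see \cite[Ch.~VIII]{St93}). If the Hessian of a real phase $\Psi$ has rank at least $d$ on the support of $A\in C_c^\infty$, then
$$
\Bigl|\int e^{i(\zeta\cdot\xi+\tau\Psi(\xi))}A(\xi)\,d\xi\Bigr|\lesssim(1+|\tau|)^{-\frac d2}\,.
$$
The bound is uniform in $\zeta$, over bounded families of amplitudes, and over smooth parameters ranging in a compact set. It follows from the nondegenerate case by a partition of unity and integration in $d$ suitable variables.

\begin{proof}[Proof of Lemma \ref{L:disp}]
The symbol of $Q$ is supported in $|\xi|\ge c\l/2\ge1$, so \eqref{E:lax} applies. After rescaling $\xi$ by $\l$, the kernel of $\prtl_t^\ell W(t)Q$ at $(x,\tilde x)$ is, up to an error $O(\theta\l^{-N})$, a sum of two terms of the form
$$
\l^{n+\ell-1}\int e^{i\l(x-\tilde x)\cdot\xi+i\l t\Psi(t,x,\xi)}A(\xi)\,b(\pm\eta/\theta)\,d\xi\,.
$$
Here $\Psi$ is one of $\Psi_\pm$, and $A$ is supported in the support of $\psi$, with all derivatives bounded uniformly in $t$, $x$ and $\l$. Stationary phase in $\xi'$, followed by integration over $|\eta|\le4\theta$, gives
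\begin{equation}\label{E:disp1}
\|\prtl_t^\ell W(t)Q\|_{L^1\to L^\infty}\lesssim\l^{n+\ell-1}\,\theta\,(1+\l|t|)^{-\frac{n-2}2}\,.
\end{equation}
Alternatively, we may drop the factor $b(\pm D_y/\mu)$ from $Q$, since it is bounded on $L^1$, and apply stationary phase in all of $\xi$. This gives
\begin{equation}\label{E:disp2}
\|\prtl_t^\ell W(t)Q\|_{L^1\to L^\infty}\lesssim\l^{n+\ell-1}\,(1+\l|t|)^{-\frac{n-1}2}\,.
\end{equation}

Let $\kappa=1/(p\delta)$. Condition \eqref{E:adm} says precisely that $0<\kappa\le1$ and $\frac{n-1-\kappa}2\ge\kappa$. The geometric mean of \eqref{E:disp1} and \eqref{E:disp2}, with weights $\kappa$ and $1-\kappa$, is then
$$
\|\prtl_t^\ell W(t)Q\|_{L^1\to L^\infty}\lesssim\l^{n+\ell-1}\,\theta^\kappa\,(1+\l|t|)^{-\frac{n-1-\kappa}2}\le\l^{n+\ell-1}\Bigl(\frac\theta{\l|t|}\Bigr)^\kappa.
$$
By the spectral theorem, $\prtl_tW(t)$ is bounded on $L^2$, and $W(t)$ is bounded from $L^2$ to $H^1$, hence by duality from $H^{-1}$ to $L^2$. Thus $\|\prtl_t^\ell W(t)Q\|_{L^2\to L^2}\lesssim\l^{\ell-1}$. Since $1-\frac2q=2\delta$ and $\kappa\delta=\frac1p$, the Riesz-Thorin theorem yields
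$$
\|\prtl_t^\ell W(t)Q\|_{L^{q'}\to L^q}\lesssim\l^{\ell-1+2n\delta}\Bigl(\frac\theta{\l|t|}\Bigr)^{\frac2p}=\l^{\ell-1}B^2\,|t|^{-\frac2p}\,.
$$
This proves the lemma, and completes the proof of Theorem \ref{T:main}.
\end{proof}

\end{document}
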